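\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Saturation along walls in types $E_7$ and $E_8$]{Saturation holds along walls of the tensor cone in types $E_7$ and $E_8$}
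\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich and Millson conjectured that the tensor semigroup of a simply laced group is saturated. This paper proves that in types $E_7$ and $E_8$, saturation holds on a translate of the entire tensor cone in the direction of any wall triple, under a mild condition on stabilizers. No regularity of the weights is assumed. The analogous statement is false in type $G_2$, where a weighted projective line $\mathbb{P}(2,3)$ produces infinitely many counterexamples along such a wall. We show that this obstruction never occurs for a maximal Levi subgroup of $E_7$ or $E_8$. As a consequence, the corresponding triangles with special vertices exist in Bruhat--Tits buildings. The full conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Retractions turn questions about affine buildings into questions about folded galleries. Mili\'cevi\'c, Schwer, and Thomas \cite{MST} develop this principle for every chimney, and so identify the nonempty intersections of double cosets with shadows. For the retraction from a chamber at infinity, the shadow of a vertex consists of all lattice points of a polytope \cite{Hitzel}. Other shadows have holes, and \cite{MST} asks how far convex geometry can still describe them. In this paper we study the best known problem of this kind, which concerns the side lengths of triangles.

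\subsection{Triangles and the saturation conjecture}

Let $G$ be a complex simple group of adjoint type, with maximal compact subgroup $K$. Write $\Lambda$ for the lattice of triples $\bn=(\nu_1,\nu_2,\nu_3)$ of integral weights whose sum is in the root lattice. For dominant $\bn\in\Lambda$, put $V(\bn)=V(\nu_1)\otimes V(\nu_2)\otimes V(\nu_3)$. The \emph{tensor semigroup} is
\[
\Gamma=\{\bn\in\Lambda \text{ dominant} \mid V(\bn)^G\neq 0\}.
\]
It is finitely generated, and the \emph{tensor cone} which it spans is cut out by known inequalities; see the survey \cite{Kumar}. Let $\oG$ be the set of points of $\Lambda$ in this cone. We call the elements of $\oG\setminus\Gamma$ \emph{holes}. Kapovich and Millson \cite[Conj.~1.4]{KM06} conjectured that there are no holes when $G$ is simply laced.

We identify weights with Hermitian elements of $\fg$ using an invariant form. A \emph{Hermitian triangle of type $\bl$} is a triple $(A_1,A_2,A_3)$ with $A_j\in\operatorname{Ad}(K)\lambda_j$ and $A_1+A_2+A_3=0$. Such a triangle exists exactly when $\bl$ is in the tensor cone. Its \emph{centralizer} is the subgroup of $G$ fixing all three $A_j$.

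\begin{definition}
A triple $\bl\in\oG$ is a \emph{wall triple} if some Hermitian triangle of type $\bl$ has a one-dimensional torus $Z$ as its centralizer.
\end{definition}

The torus $Z$ is then the center of a maximal Levi subgroup, and it defines a grading $\fg=\bigoplus_{|k|\le h}\fg_k$ with $\fg_h\ne0$. We call $h$ the \emph{depth}. Wall triples lie on the walls for variation of geometric invariant theory quotients, among which are the Horn facets of the tensor cone.

\subsection{Main results}

Let $X_{\bl}=\prod_j G/P_j$, where $P_j$ is the stabilizer of the highest weight line in $V(\lambda_j)$. Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $G$ be of type $E_7$ or $E_8$, and let $\bl$ be a wall triple. Assume either that the depth is at least $4$, or that the generic stabilizer of $G$ on $X_{\bl}$ is trivial. Then for all sufficiently large integers $n$,
\[
\oG+n\bl\subseteq\Gamma .
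\]
\end{thm}

\noindent The bound on $n$ is uniform over all of $\oG$. The triples in $\oG+n\bl$ may have three singular weights, and may lie on or next to the boundary of the cone.

\begin{corollary}\label{cor:main}
Let $G$ and $\bl$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Only finitely many holes lie within any fixed distance of the ray through $\bl$.
\item Let $n$ be large and $\bn\in\oG+n\bl$. The Bruhat--Tits building of a split group of the same type over any nonarchimedean local field contains a triangle with special vertices and side lengths $\nu_1,\nu_2,\nu_3$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} fails in type $G_2$, as we show in Example~\ref{ex:G2}. To explain the difference, note that a Hermitian triangle with centralizer $Z$ determines a point $x\in X_{\bl}$ with stabilizer $Z$. The normal space $N$ to its orbit thus has a weight decomposition $N=\bigoplus N_k$. In the $G_2$ example the weights of $N$ are $2$ and $3$ up to a common sign, and the missing weight $1$ produces holes. Our second theorem rules out every such gap.

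\begin{thm}\label{thm:slice}
Let $G$ be of type $E_7$ or $E_8$, and consider a Hermitian triangle whose centralizer is a one-dimensional torus. Suppose that $h\ge3$ and $N_1=N_{-1}=0$. Then $h=3$, and the spaces $N_3$ and $N_{-3}$ are either both zero or both nonzero.
\end{thm}

\subsection{Discussion of related and further work}

The saturation conjecture was proved in type $A$ by Knutson and Tao \cite{KT}, in type $D_4$ by Kapovich, Kumar, and Millson \cite{KKM}, and in types $D_5$ and $D_6$ by Kiers \cite{Kiers}. A recent preprint of OpenAI \cite{OAI} proves it in type $D_n$ for all $n$, by deforming folded paths. In types $E_7$ and $E_8$, the general theorem of Kapovich and Millson \cite{KM08} gives $144\,\oG\subseteq\Gamma$ and $3600\,\oG\subseteq\Gamma$, respectively. That result concerns dilations, and says nothing about triples outside a proper sublattice. Theorem~\ref{thm:main} applies to every lattice point of a translated cone.

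Infinite families of holes in type $G_2$ were found in \cite{KM06}, and Example~\ref{ex:G2} interprets one such family geometrically. Describing a wall by the weights on a normal slice is standard in variation of quotients \cite{DH,Th}. The inequality in Lemma~\ref{lem:Scott} is the additive form of Scott's inequality \cite{Scott}, which is familiar from Katz's work on rigid local systems \cite{Katz}. A count of spectral multiplicities also plays a role in \cite{OAI}. The new ingredient here is Theorem~\ref{thm:slice}.

Our results fall short of the full conjecture. They do not exclude isolated holes, nor families of holes in directions for which the centralizers are larger or disconnected. A natural next step would be to extend Theorem~\ref{thm:slice} to tori of higher dimension.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls background on Hermitian triangles, and expresses $N$ in terms of eigenvalue multiplicities. Section~\ref{sec:local} shows that the weights of $N$ determine whether there are holes along a wall. In Section~\ref{sec:ties} we treat each maximal Levi subgroup of depth at least three, and then combine these results to prove the statements above.

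\section{Hermitian triangles and maximal Levi subgroups}\label{sec:prelim}

This section fixes notation and records the numerical constraints used later. Throughout, $\bl$ is a wall triple, and $(A_1,A_2,A_3)$ is a Hermitian triangle of type $\bl$ whose centralizer $Z$ is a one-dimensional torus.

\subsection{The associated triple of flags}

Write $X=X_{\bl}$, and let $\cL$ be the ample $G$-line bundle with $H^0(X,\cL)=V(\bl)^*$. Let $\mathfrak p_j$ be the sum of the eigenspaces of $\ad A_j$ for nonnegative eigenvalues. These three parabolic subalgebras define a point $x\in X$ at which the moment map vanishes. We use three standard facts about zeros of the moment map \cite{Kirwan,Sj}: the point $x$ is semistable, its orbit is closed in the semistable locus, and its stabilizer in $G$ is the complexification of its stabilizer in $K$. Thus the stabilizer of $x$ is $Z$, and
\[
N=\Big(\bigoplus_j \fg/\mathfrak p_j\Big)\Big/\fg .
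\]

\subsection{Gradings and ties}

The centralizer $L$ of $Z$ is a Levi subgroup whose Lie algebra $\fl$ contains the $A_j$. The center of $L$ fixes each $A_j$, and so equals $Z$. Hence $L$ is maximal. Up to conjugacy, a fundamental coweight identifies $\C^\times$ with $Z$, and $h$ is the coefficient of the corresponding simple root in the highest root.

For $k\neq0$, let $n^+_{k,j}$, $n^-_{k,j}$, and $z_{k,j}$ count the positive, negative, and zero eigenvalues of $\ad A_j$ on $\fg_k$. The map $\fg_k\to\bigoplus_j\fg/\mathfrak p_j$ is injective, and $\fg_{-k}$ is dual to $\fg_k$. Therefore
\begin{equation}\label{eq:signs}
\dim N_{k}=\sum_j n^-_{k,j}-\dim\fg_k,\qquad \dim N_{-k}=\sum_j n^+_{k,j}-\dim\fg_k ,
\end{equation}
and adding these gives
\begin{equation}\label{eq:ties}
\dim N_k+\dim N_{-k}=\dim\fg_k-\sum_j z_{k,j}.
\end{equation}

We refer to the indices $j=1,2,3$ as \emph{sides}. For each side, choose a Cartan subalgebra of $\fl$ containing $A_j$, and call a root which vanishes on $A_j$ a \emph{tie}. So $z_{k,j}$ is the number of ties of degree $k$. In the simply laced case, the sum of three roots is a root when their three pairwise inner products add up to $-2$. We will use this to construct ties of degree three.

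\subsection{Scott's inequality}

\begin{lemma}\label{lem:Scott}
Let $T_1,T_2,T_3$ be endomorphisms of a finite-dimensional space $U$ with sum zero. If their kernels intersect trivially and their images span $U$, then $\sum_j\dim\ker T_j\le\dim U$.
\end{lemma}

\begin{proof}
Consider $U\to\bigoplus_j\operatorname{im}T_j\to U$, where the first map is $(T_1,T_2,T_3)$ and the second is addition. The first is injective, the second is surjective, and their composite is zero. So the ranks add up to at least $2\dim U$.
\end{proof}

Let $\mathfrak s$ be a simple factor of $\fl$. The Hermitian operators $\ad A_j$ have no common kernel on $\mathfrak s$, so Lemma~\ref{lem:Scott} gives
\begin{equation}\label{eq:stable}
\sum_j\dim\ker(\ad A_j|_{\mathfrak s})\le\dim\mathfrak s .
\end{equation}
In particular, every $A_j$ has a nonzero component in $\mathfrak s$. If $\mathfrak s=\mathfrak{sl}_n$, let $m_j$ be the partition of $n$ given by the eigenvalue multiplicities of $A_j$ on $\C^n$, and let $\|m_j\|^2$ be the sum of the squares of its parts. Then \eqref{eq:stable} reads
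\begin{equation}\label{eq:stableA}
\sum_j\|m_j\|^2\le n^2+2 .
\end{equation}
So for $n=2$ no side has a repeated eigenvalue, and for $n=3$ at most one side does.

\section{A local criterion for holes}\label{sec:local}

In this section $G$ may have any type. We relate holes in the direction of $\bl$ to the submonoid $\Sigma\subseteq\Z$ generated by the weights of $Z$ on $N$.

\subsection{Leading terms of invariants}

For dominant $\bn\in\Lambda$, let $\cE_{\bn}$ be the direct image on $X$ of the line bundle on $(G/B)^3$ associated to $\bn$. By the Borel--Weil theorem, $H^0(X,\cE_{\bn})=V(\bn)^*$, and the fiber $\cE_{\bn,x}$ is dual to the irreducible representation of highest weight $\bn$ of the product of the three Levi factors. Moreover, $\cE_{\bn+n\bl}=\cE_{\bn}\otimes\cL^n$.

Choose $d\ge1$ and $f\in H^0(X,\cL^d)^G$ with $f(x)\neq0$. The open set $X_f$ where $f$ does not vanish is affine, and contains $Gx$ as a closed orbit. Since $f(x)\ne0$, the torus $Z$ acts trivially on $\cL_x$.

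\begin{prop}\label{prop:local}
Let $\bn\in\Lambda$ be dominant.
\begin{enumerate}
\item If $\bn+n\bl\in\Gamma$ for some $n\ge0$, then some weight of $Z$ on $\cE_{\bn,x}$ lies in $\Sigma$.
\item If some weight of $Z$ on $\cE_{\bn,x}$ lies in $\Sigma$, then $\bn+n\bl\in\Gamma$ for all large multiples $n$ of $d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ be the ideal sheaf of $Gx$ in $X_f$. For any $G$-bundle $\cE$, the invariant sections of $I^r\cE/I^{r+1}\cE$ form the space $(S^rN^*\otimes\cE_x)^Z$. This space is nonzero for some $r$ exactly when some weight of $\cE_x$ lies in $\Sigma$.

For (1), a nonzero invariant section of $\cE_{\bn}\otimes\cL^n$ vanishes to some finite order $r$ along $Gx$. Its leading term is a nonzero element of $(S^rN^*\otimes\cE_{\bn,x})^Z$.

For (2), take a nonzero element of $(S^rN^*\otimes\cE_{\bn,x})^Z$. As $X_f$ is affine and $G$ is reductive, it lifts to an invariant section $s$ of $I^r\cE_{\bn}$ on $X_f$. For all large $k$, the product $f^ks$ extends to a nonzero invariant section of $\cE_{\bn}\otimes\cL^{kd}$ on $X$.
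\end{proof}

\begin{corollary}\label{cor:conductor}
If $\Sigma$ is $\N$, $-\N$, or $\Z$, then $\oG+n\bl\subseteq\Gamma$ for all large $n$.
\end{corollary}

\begin{proof}
Let $\bn\in\oG$, and choose $r\ge1$ with $r\bn\in\Gamma$. Let $a$ and $b$ be the least and greatest weights of $Z$ on $\cE_{\bn,x}$. These are attained on extremal weight vectors, so the least and greatest weights on $\cE_{r\bn,x}$ are $ra$ and $rb$. By Proposition~\ref{prop:local}(1), the interval $[ra,rb]$ meets $\Sigma$. Our hypothesis on $\Sigma$ then puts $a$ or $b$ in $\Sigma$. So $\bn+n\bl\in\Gamma$ for all large multiples $n$ of $d$.

Since $\Gamma$ is finitely generated, $\oG$ is a finite union of translates $\bn_i+\Gamma$ with $\bn_i\in\oG$. One integer $n_0$ works for all the $\bn_i$, whence $\oG+n_0\bl\subseteq\Gamma$. Finally, $\oG+n\bl\subseteq\oG+n_0\bl$ for $n\ge n_0$.
\end{proof}

\begin{lemma}\label{lem:generic}
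If the generic stabilizer of $G$ on $X$ is trivial, then $\Sigma$ generates $\Z$ as a group.
\end{lemma}

\begin{proof}
Otherwise a nontrivial finite subgroup $F\subset Z$ acts trivially on $N$. The fixed locus $X^F$ is smooth, and its tangent space at $x$ surjects onto $N$. Hence $G\cdot X^F$ contains a nonempty open subset of $X$.
\end{proof}

\subsection{The obstruction in type $G_2$}

\begin{example}\label{ex:G2}
Let $G$ be of type $G_2$, and let $L=\operatorname{GL}_2$ be the Levi subgroup with a long root. Then $\fg_1=\C^2$, $\fg_2=\det$, and $\fg_3=\C^2\otimes\det$. There is an irreducible triple of Hermitian $2\times2$ matrices with sum zero and spectra
\[
(2,0),\qquad(0,-3),\qquad(2,-1),
\]
since the traces add up to zero and the gaps $2,3,3$ satisfy the strict triangle inequalities. Its centralizer is the center of $L$. Its type is $\bl=(2\varpi,3\varpi,3\varpi')$, where $\varpi$ is the highest root and $\varpi'$ is the highest short root.

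By \eqref{eq:signs}, the only nonzero weights of $N$ are $-2$ and $-3$. For $\bn=(a\varpi,b\varpi,c\varpi')$, the fiber $\cE_{\bn,x}$ is a line of weight $-(3a-3b+c)$. Take $\bn=(\varpi,\varpi,\varpi')$. By Proposition~\ref{prop:local}, no triple $\bn+n\bl$ is in $\Gamma$, whereas $2\bn+n\bl\in\Gamma$ for all large multiples $n$ of $d$. Thus $\bn+n\bl$ is a hole for all large $n$.
\end{example}

\section{Ties of degree one in types $E_7$ and $E_8$}\label{sec:ties}

The goal of this section is to prove Theorem~\ref{thm:slice}. With the numbering of Bourbaki, the nodes of depth at least three are as follows.

\[
\begin{array}{c|c|c|c|c}
G&\text{node}&h&\fg_1&\dim\fg_3\ \text{when}\ h=3\\ \hline
E_7&3&3&\Lambda^2\C^6\otimes\C^2&2\\
E_7&4&4&\C^4\otimes\C^3\otimes\C^2&\\
E_7&5&3&\Lambda^2\C^5\otimes\C^3&5\\ \hline
E_8&2&3&\Lambda^3\C^8&8\\
E_8&3&4&\Lambda^2\C^7\otimes\C^2&\\
E_8&4&6&\C^5\otimes\C^3\otimes\C^2&\\
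E_8&5&5&\Lambda^2\C^5\otimes\C^4&\\
E_8&6&4&\mathbf{16}\otimes\C^3&\\
E_8&7&3&\mathbf{27}\otimes\C^2&2
\end{array}
\]

\smallskip

\noindent Here $\mathbf{16}$ is a half-spin representation of $D_5$ and $\mathbf{27}$ is a minuscule representation of $E_6$. We absorb the center of $\fl$ into the last tensor factor. For the modules $\Lambda^2\C^n\otimes\C^k$, a root of degree one is indexed by a pair $I$ and an index $l$, and the inner product of $(I,l)$ with $(I',l')$ is $|I\cap I'|+\delta_{ll'}-1$.

Assume from now on that $N_1=N_{-1}=0$. By \eqref{eq:ties}, this means that
\begin{equation}\label{eq:assume}
\sum_j z_{1,j}=\dim\fg_1 .
\end{equation}
When discussing a single side we drop the index $j$, and write $z=z_{1,j}$. Note that by \eqref{eq:ties}, finding $\dim\fg_3$ ties of degree three among the three sides proves $N_3=N_{-3}=0$.

\subsection{The trivalent node}

\begin{lemma}\label{lem:Segre}
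Equation \eqref{eq:assume} cannot hold for $\fg_1=\C^n\otimes\C^3\otimes\C^2$ with $n=4$ or $5$.
\end{lemma}

\begin{proof}
Let $m(y)$ be the multiplicity of $y$ on $\C^n$, and $k(y)$ that of $-y$ on $\C^3\otimes\C^2$. Then $z=\sum_y m(y)k(y)$. If the eigenvalues on $\C^3$ are distinct then $\|k\|^2\le10$, and otherwise $\|k\|^2\le14$. The latter case occurs on at most one side. Since $m$ and $k$ are integer valued with sums $n$ and $6$, we have $\|m-k\|^2\ge6-n$. Using $2z=\|m\|^2+\|k\|^2-\|m-k\|^2$ and \eqref{eq:stableA}, we obtain
\[
2\sum_j z_{1,j}\le (n^2+2)+34-3(6-n)=12n+(n-3)(n-6)<12n. \qedhere
\]
\end{proof}

\subsection{The exterior square of $\C^5$}

For any representation, write $t_r$ for the sum of the $r$ largest eigenvalue multiplicities of $A_j$ on it. If the multiplicities on $\C^k$ form a partition with conjugate $(r_1,r_2,\dots)$, then the number of zero eigenvalues on the tensor product with $\C^k$ is at most $\sum_i t_{r_i}$.

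For $\Lambda^2\C^5$, upper bounds for the $t_r$ are as follows.
\[
\begin{array}{c|cccccc}
m&1^5&2111&221&311&32&41\\ \hline
\|m\|^2&5&7&9&11&13&17\\ \hline
t_1&2&3&4&4&6&6\\
t_2&4&5&7&7&9&10\\
t_3&6&7&9&10&10&10\\
t_4&7&9&10&10&10&10
\end{array}
\]
To check these, note that two pairs of eigenvalues with the same sum are either equal or have no value in common. For $1^5$, the two smallest and the two largest sums are simple. For $2111$ and $221$, at most one sum has multiplicity three.

\begin{lemma}\label{lem:five}
Equation \eqref{eq:assume} cannot hold for $\fg_1=\Lambda^2\C^5\otimes\C^4$. If it holds for $\fg_1=\Lambda^2\C^5\otimes\C^3$, then $N_3=N_{-3}=0$.
\end{lemma}

\begin{proof}
In the first case, the partition $c$ of $4$ on a given side is $1^4$, $211$, $22$, or $31$, and $z$ is at most $t_4$, $t_1+t_3$, $2t_2$, or $2t_1+t_2$, respectively. The table gives $z\le\|m\|^2+\|c\|^2-2$ in every case. So by \eqref{eq:stableA}, the sum over the sides is at most $27+18-6<40$.

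In the second case we need $30$ ties. Suppose that the first two sides have distinct eigenvalues on $\C^3$. On these sides $z\le t_3$, so $z\le\|m\|^2$ unless $m=1^5$ and $z=6$. On the third side $z\le t_1+t_2\le\|m\|^2+2$. Since $\sum\|m_j\|^2\le27$, we may assume that the first side has $m=1^5$ and $z=6$. The second side has $z\le10$, so the third has $z\ge14$ and is of type $32$ or $41$. Type $41$ would force $m_2=1^5$, giving at most $28$ ties. So $m_3=32$, which forces $m_2=221$, with $15$ and $9$ ties respectively.

Three ties of degree one add up to a root if they use the three different indices of $\C^3$ and their pairs cover all five indices. This root is determined by the index which is covered twice.

On the first side, order the eigenvalues increasingly. The three double sums can only be $\{14,23\}$, $\{15,24\}$, and $\{25,34\}$. The pairs $23,15,34$ give a tie of degree three.

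On the second side, write the eigenvalues as $p,p,p',p',q$. The three matched sums are $p+p'$, $p+q$, and $p'+q$, which again give a tie of degree three.

On the third side, write them as $p,p,p,p',p'$. The double eigenvalue on $\C^3$ is matched with $p+p'$ and the simple one with $2p$. This gives three ties of degree three, one for each copy of $p$. We have found five in all.
\end{proof}

\subsection{The exterior squares of $\C^6$ and $\C^7$}

Let $\fg_1=\Lambda^2\C^n\otimes\C^2$, and fix a side. Form a graph on the distinct eigenvalues of $\C^n$, joining $p$ to $p'$ when $-(p+p')$ is one of the two eigenvalues of $\C^2$. Loops are allowed. The edges come from two distinct reflections of the real line, so each component is a path with at most one loop, placed at an end.

An edge contributes the product of the two multiplicities to $z$, and a loop contributes $\binom{m_i}{2}$. Hence a component with successive multiplicities $m_1,\dots,m_l$ contributes
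\[
\tfrac12\Big(m_1^{\,e}+\sum_{i<l}(m_i-m_{i+1})^2+m_l^2\Big)
\]
to the quantity $q=\|m\|^2-z$. Here $e=1$ if there is a loop at the first vertex, and $e=2$ if there is no loop. It follows that
\begin{equation}\label{eq:q}
q\ge\max(m),
\end{equation}
and that equality requires the graph to be connected and every integer from $1$ to $\max(m)$ to be a part of $m$.

\begin{lemma}\label{lem:sixseven}
Equation \eqref{eq:assume} cannot hold for $n=7$. If it holds for $n=6$, then $N_3=N_{-3}=0$.
\end{lemma}

\begin{proof}
For $n=7$, we claim that $4z\le3\|m\|^2+5$, with equality only for $m=2221$. This is the inequality $\|m\|^2\le4q+5$. It follows from \eqref{eq:q} and its equality condition when $\max(m)\le4$, except for $m=43$, where $z\le18$. If $\max(m)\ge5$, use $\|m\|^2\ge27$ and $z\le21$. Summing over the sides gives $4\cdot42\le3\cdot51+15$, which is an equality. So all three partitions are $2221$ and $\sum\|m_j\|^2=51$, a contradiction.

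For $n=6$, we similarly have $4z\le3\|m\|^2+2$, with equality only for $m=1^6$, $2211$, or $321$. Here we use \eqref{eq:q}, together with $z\le12$ for $m=33$ and $z\le15$ for $m=51$. Summing gives $4\cdot30\le3\cdot38+6$, again an equality. The three norms lie in $\{6,10,14\}$ and add up to $38$, so two sides have $m=321$ and $q=3$.

On such a side, the graph is a path through multiplicities $3,2,1$ with a loop at the first vertex. Its loop and two edges give three ties with disjoint pairs, which use the two indices of $\C^2$ alternately. Their sum is a root. We have thus found two ties of degree three.
\end{proof}

\subsection{The Levi factors $D_5$ and $E_6$}

For these two factors, let $\Psi$ be the system of ties in the factor on a given side. If two weights have the same eigenvalue and differ by a root, then that root is in $\Psi$. Thus every eigenspace is a union of orbits of the Weyl group of $\Psi$, and weights from different orbits in one eigenspace never differ by a root.

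\begin{lemma}\label{lem:spin}
Equation \eqref{eq:assume} cannot hold for $\fg_1=\mathbf{16}\otimes\C^3$.
\end{lemma}

\begin{proof}
By \eqref{eq:stable}, we have $\sum|\Psi_j|\le30$. The weights of $\mathbf{16}$ are the sign vectors of length five with a fixed parity. Weights from different orbits in one eigenspace must differ in four places, so an eigenspace contains at most two orbits. Listing the orbits for each proper Levi subsystem gives these upper bounds.
\[
\begin{array}{c|cccccccccc}
\Psi&\emptyset&A_1&A_1^2,D_2&A_2,A_1D_2&A_2A_1&A_2D_2&A_3,D_3&A_1D_3&A_4&D_4\\ \hline
|\Psi|&0&2&4&6&8&10&12&14&20&24\\ \hline
t_1&2&3&4&4&6&6&6&8&10&8\\
t_2&4&6&7&8&9&12&11&12&15&16\\
t_3&6&9&10&12&12&14&15&16&16&16
\end{array}
\]
On the two sides with distinct eigenvalues on $\C^3$, we have $z\le t_3\le\frac12|\Psi|+9$. On the remaining side, $z\le t_1+t_2\le\frac12|\Psi|+13$ unless $\Psi=A_4$. Outside this exception, the total is at most $15+31<48$. In the exceptional case, the other two systems have at most $10$ roots together. The table then bounds the total by $25+22<48$.
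\end{proof}

\begin{lemma}\label{lem:E6}
If \eqref{eq:assume} holds for $\fg_1=\mathbf{27}\otimes\C^2$, then $N_3=N_{-3}=0$.
\end{lemma}

\begin{proof}
Now $\sum|\Psi_j|\le60$ and $z\le t_2$. The orbit sizes on the weights of $\mathbf{27}$ are
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
D_5:&16,10,1&A_5:&15,6^2&D_4:&8^3,1^3\\
A_4A_1:&10^2,5,2&A_4:&10,5^3,1^2&A_2^2A_1:&9,6^2,3^2\\
A_3A_1:&8,6,4^2,2^2,1&A_2^2:&9,3^6&A_3:&6,4^4,1^5,
\end{array}
\]
and are at most $6$ for the remaining types, which are those with $|\Psi|\le10$.

Regard the weights as the lines on a cubic surface, so that two weights differ by a root when the lines are skew. Lines from different orbits in one eigenspace must meet. Two meeting lines have one common transversal, two skew lines have five, and three skew lines have three. So an eigenspace with several orbits consists of three single lines, or of a single line and an orbit among the ten lines meeting it, or of two orbits of sizes at most $(2,5)$ or $(3,3)$. We obtain the following upper bounds.
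\[
\begin{array}{c|cccccccc}
|\Psi|&0&2\text{ to }10&12,14&20\ (A_4)&22\ (A_4A_1)&24\ (D_4)&30\ (A_5)&40\ (D_5)\\ \hline
t_2&6&12&15&16&20&18&21&26
\end{array}
\]

We need $54$ ties. If one side has type $D_5$, then the other two contribute at most $27$. If one has type $A_5$, then the other two contribute at most $32$. Neither is enough, so every side has $z\le20$. Two sides then have $z\ge17$, so the third has $|\Psi|\le16$ and $z\le15$. Hence those two sides have type $A_4A_1$, and on each of them both orbits of size $10$ are matched with eigenvalues of $\C^2$.

Fix one of these two sides. There are $45$ triples of weights of $\mathbf{27}$ with sum zero, and each weight is in five of them. So some triple avoids the seven weights outside the two matched orbits. The $E_6$-component of $A_j$ is a multiple of $\varpi_3$ or $\varpi_5$ up to conjugacy, and has no zero eigenvalue on $\mathbf{27}$. Thus this triple meets both orbits. The three corresponding ties have inner products $0,-1,-1$, and add up to a root. We have found two ties of degree three.
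\end{proof}

\subsection{The exterior cube of $\C^8$}

In the last case $\fl=\mathfrak{gl}_8$, and the $A_j$ form an irreducible triple of matrices. Let $w_1,\dots,w_8$ be the eigenvalues on a given side, with sum $S$. The eigenvalues on $\fg_1$ are the sums of three of the $w_i$, and those on $\fg_3$ are $S+w_i$. A \emph{pattern} is the multiset of three values occurring in a tie of degree one. We write patterns as words, where different letters denote different values. They obey three rules.
\begin{enumerate}
\item Two patterns have at most one entry in common.
\item The patterns $ppr$ and $qqr$ cannot both occur.
\item If there are $b$ distinct eigenvalues, then there are at most $b-1$ patterns.
\end{enumerate}
The first two rules are immediate. For the third, choose simple roots of nonnegative degree for the system of all ties, which has rank at most $7$. There are $8-b$ simple roots of degree zero, and the lowest root with any given pattern is simple.

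Applying these rules to the $21$ nontrivial partitions of $8$ gives the following upper bounds for $z$.
\[
\begin{array}{c|ccccccccccc}
m&1^8&21^6&2^21^4&2^31^2&31^5&2^4&321^3&3221&3311&41^4&332\\ \hline
\|m\|^2&8&10&12&14&14&16&16&18&20&20&22\\
z&7&9&10&12&11&12&12&15&15&13&19
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
m&4211&422&431&5111&521&44&53&611&62&71\\ \hline
\|m\|^2&22&24&26&28&30&32&34&38&40&50\\
z&17&20&21&16&21&24&30&26&30&35
\end{array}
\]
We also record which patterns occur near these bounds. The letters $p,q,r,s$ denote the eigenvalues in order of decreasing multiplicity.
\[
\begin{array}{c|c|l|l}
m&z&\text{patterns which must occur}&\text{ties of degree three}\\ \hline
53&\ge16&ppq&5\\
422&\ge19&pqr\text{ and }ppp&\ge4\\
4211&17&ppq\text{ and }prs&\ge4\\
332&\ge17&pqr&\ge2\\
3221&15&pqr\text{ and }pps&\ge3\\
3221&14&pqr,\ pqs,\text{ or }prs&\\
2^31^2&12&pqr&
\end{array}
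\]
The last column follows from $S+r=0$ for $m=332$, and from $S+p=0$ in the other rows.

\begin{lemma}\label{lem:rankthree}
Suppose that the first side has $m=53$ and pattern $ppq$. Choose on each of the other two sides a pattern with three distinct values. Then the multiplicities of these six values add up to at most $11$.
\end{lemma}

\begin{proof}
Let $B_2$ be the diagonal $3\times3$ matrix with the pattern chosen on the second side. Since its eigenvalues are distinct, there is a matrix $R$ of rank at most one for which $B_2+p+R$ has any prescribed characteristic polynomial. Choose $R$ so that $B_3=-(B_2+p+R)$ has the pattern chosen on the third side. Then $R$ has trace $q-p\neq0$, so $B_1=p+R$ is diagonalizable with eigenvalues $p,p,q$.

Define $T_j(\phi)=A_j\phi-\phi B_j$ on $\operatorname{Hom}(\C^3,\C^8)$. Since the $A_j$ are irreducible, there are no nonzero intertwiners between the two triples in either direction. So Lemma~\ref{lem:Scott} applies, and the three kernels have total dimension at most $24$. The first has dimension $13$.
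\end{proof}

\begin{lemma}\label{lem:cube}
If \eqref{eq:assume} holds for $\fg_1=\Lambda^3\C^8$, then $N_3$ and $N_{-3}$ are both zero or both nonzero.
\end{lemma}

\begin{proof}
We need $56$ ties with $\sum\|m_j\|^2\le66$. By the tables, the three norms are, up to order,
\[
(22,22,22),\quad(34,24,8),\quad(34,22,10),\quad(34,22,8),\quad\text{or}\quad(34,18,14).
\]

Suppose first that the norms are $(22,22,22)$. Then the values of $z$ are $19,19,18$, and every side has $m=332$ with pattern $pqr$. Substituting $p+q+r=0$ into the other sums of three eigenvalues gives
\[
n^+_{1,j}-n^-_{1,j}=6\sgn(p-r)+6\sgn(q-r)+\sgn p+\sgn q .
\]
This is zero if $r$ lies between $p$ and $q$, and otherwise has absolute value between $12$ and $14$. When $z=19$, one of $p$ and $q$ is zero, and the absolute value is $13$. By \eqref{eq:signs}, these three numbers add up to zero. So $r$ is the least eigenvalue on one side, the greatest on another, and the middle one on the third. The eigenvalues on $\fg_3$ are $w_i-r$, so the three sides have nine positive and nine negative eigenvalues in all. By \eqref{eq:signs}, both $N_3$ and $N_{-3}$ are nonzero.

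In the remaining cases, the first side has $m=53$, with $30$ ties of degree one and $5$ of degree three. The other two sides have $26$ ties of degree one together. It suffices to find three more ties of degree three, or to reach a contradiction.

If the second norm is $24$, then that side has $z\ge19$, which gives four more.

If the second norm is $22$, then that side has $z\ge17$. For $m=4211$ this gives four more. For $m=332$ it gives two more, and the third side has $z\ge7$. If $m_3=1^8$, then the ties on the third side have seven simple roots of degree one. Every Levi subsystem of rank seven in $E_8$ contains a subdiagram $A_3$, so we get one more tie of degree three. If $m_3=21^6$, then there are at most six patterns, so some pattern accounts for two ties. This pattern has three distinct values with total multiplicity $4$. Together with $pqr$ on the second side, the total is $12$, contrary to Lemma~\ref{lem:rankthree}.

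Finally, if the second norm is $18$, then that side has $z\ge14$. If $z=15$, we get three more ties of degree three. If $z=14$, then the third side has $z=12$ and $m=2^31^2$. Both sides then have a pattern with three distinct values and total multiplicity at least $6$, again contrary to Lemma~\ref{lem:rankthree}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Lemmas~\ref{lem:Segre}, \ref{lem:five}, \ref{lem:sixseven}, and~\ref{lem:spin} exclude the five nodes with $h\ge4$. The four nodes with $h=3$ are covered by Lemmas~\ref{lem:five}, \ref{lem:sixseven}, \ref{lem:E6}, and~\ref{lem:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The monoid $\Sigma$ generates $\Z$ as a group, by Theorem~\ref{thm:slice} if $h\ge4$, and by Lemma~\ref{lem:generic} otherwise. If $\Sigma$ contains integers of both signs, then it is a group, and so $\Sigma=\Z$.

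Suppose instead that all weights of $N$ have the same sign. If neither $1$ nor $-1$ were a weight, then Theorem~\ref{thm:slice} would leave only the weights $0$ and $\pm2$, which do not generate $\Z$. Thus $\Sigma=\N$ or $\Sigma=-\N$. In all cases, Corollary~\ref{cor:conductor} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that infinitely many holes lie within a fixed distance of the ray. Then infinitely many of them have the form $\bn+n\bl$ with $n\ge0$, for a single hole $\bn$. This contradicts Theorem~\ref{thm:main}, and proves (1).

For (2), a nonzero invariant in $V(\bn)$ implies that the corresponding structure constant of the spherical Hecke algebra of the dual group is nonzero. Equivalently, the Bruhat--Tits building contains a triangle with special vertices and side lengths $\bn$; see \cite{KLM}. The result now follows from Theorem~\ref{thm:main}.
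\end{proof}

\end{document}
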